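\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HM}{\mathcal{H}^2}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of lower-semicontinuity and partial regularity
for the Helfrich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Eichmann, a minimising sequence for the Canham--Helfrich energy with
fixed genus, area and volume subconverges to an oriented varifold whose energy does not
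exceed the infimum, and which is locally a union of graphs away from finitely many points.
We give a simpler proof. Simon's graphical decomposition is replaced by a computation on
the curves in which the surface meets one sphere. The constraints are restored by the
intermediate value theorem and a dilation. We vary single sheets of the surface, so this
correction can only fail if every sheet of the limit has bounded mean curvature.
\end{abstract}
\textbf{Keywords.} Canham--Helfrich energy, oriented varifolds, partial regularity,
lower-semicontinuity\\
\textbf{MSC.} 49J45, 49Q10, 49Q20, 53A05

\section{Introduction}
\label{sec:1}

Let $\Sigma$ be a closed connected oriented surface and let $H_0\in\R$. A smooth immersion
$f:\Sigma\to\R^3$ with unit normal $n$ and mean curvature $H$ (the sum of the principal
curvatures) has Helfrich energy, area and enclosed volume
\begin{equation*}
 W_{H_0}(f)=\int_\Sigma(H-H_0)^2,\qquad \Area(f)=\int_\Sigma 1,\qquad
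 \Vol(f)=\frac13\int_\Sigma f\cdot n .
\end{equation*}
Integrals over $\Sigma$ refer to the induced area measure. The energy comes from the
membrane models of Canham \cite{Canham} and Helfrich \cite{Helfrich}. For $H_0=0$ it is
four times the Willmore energy. For $H_0\ne0$ it depends on the orientation, and surfaces
of Gro\ss e-Brauckmann \cite{GB} show that it need not be lower-semicontinuous under
varifold convergence.

Mondino and Scharrer \cite{MS} solved the minimisation problem for spheres by parametric
methods. Eichmann \cite{E} treated immersions of any genus, building on his work on the
boundary value problem \cite{EB}. Other weak formulations are studied in \cite{BLS} and
\cite{KLM}. Scharrer \cite{Scharrer} proved lower-semicontinuity without minimality, under
an $L^2$-bound on the second fundamental form, for varifolds that enclose a set and can be
approximated with unit density. Smooth embedded minimisers below an energy threshold are
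obtained in \cite{RS} and \cite{Scharrer}.

Here we give a new proof of the main result of \cite{E}. Fix $\Area_0>0$ and $\Vol_0\neq0$.
Let $\mathcal M$ be the set of smooth immersions $f:\Sigma\to\R^3$ with $\Area(f)=\Area_0$,
$\Vol(f)=\Vol_0$ and $0\in f(\Sigma)$. Assume $\mathcal M\ne\emptyset$ and put
$E=\inf_{\mathcal M}W_{H_0}$. The varifold notation is explained in section \ref{sec:2}.

\begin{theorem}[Eichmann {\cite[Thm.~1.1]{E}}]
\label{main}
Let $f_k\in\mathcal M$ with $W_{H_0}(f_k)\to E$. Along a subsequence, the induced oriented
varifolds $V_k$ converge to an oriented integral $2$-varifold $V$ with
\begin{equation*}
 \Area(V)=\Area_0,\qquad \Vol(V)=\Vol_0,\qquad
 W_{H_0}(V)\le\liminf_{k\to\infty}W_{H_0}(V_k).
\end{equation*}
Outside a finite set, $V$ is locally a finite sum of oriented $C^{1,\beta}\cap W^{2,2}$
graphs, with the estimates of Lemma \ref{graphs}.
\end{theorem}

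As in \cite{E}, we follow Simon's plan \cite{Simon} of comparing with biharmonic discs to
obtain a power decay of the curvature, and we apply Allard's theorem to each sheet, as
Ilmanen \cite{Ilmanen} and Sch\"atzle \cite{Schaetzle} do. The proof becomes simpler in
three places.

First, we do not use the graphical decomposition lemma \cite[Lemma 2.1]{Simon}, and we
never write $f_k$ as a graph. The theorems of Fenchel and Gauss--Bonnet show directly that
a suitable sphere cuts out discs with almost circular boundary, and this is all that the
comparison requires. The combination of these two theorems with the coarea formula comes
from Ilmanen's local Gauss--Bonnet estimate \cite[\S1]{Ilmanen}.

Second, we restore the area by a dilation. Only the isoperimetric ratio is left, and it is
corrected with one parameter, as in Schygulla's work \cite{Schygulla}. This replaces the
filling currents, the two parameter flow and the quantitative inverse function theorem of
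\cite[\S\S3--4]{E}.

Third, the correction moves a single sheet instead of the ambient space. The alternative
between a possible correction and bounded mean curvature is due to \cite[Lemma 4.2]{E}.
There the bound concerns the whole limit, and it is transferred to the sheets by quadratic
tilt-excess decay and $C^2$-rectifiability. Here it holds for each sheet from the start.

Section \ref{sec:2} constructs the limit and its sheets. Section \ref{sec:3} finds the
discs and replaces them, and section \ref{sec:4} restores the constraints. Theorem
\ref{main} is proved in section \ref{sec:5}. Appendix \ref{sec:A} states the standard
theorems of Hutchinson, Simon and Allard that we use, and proves a linear extension lemma.
No result of \cite{E} or \cite{EB} is assumed.

\section{Compactness}
\label{sec:2}

We call $\Sigma,H_0,\Area_0,\Vol_0$ the \emph{data}. The letters $c$ and $C$ denote positive
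constants that depend only on the data. Balls $B_\rho(x)$ are open.

We identify an oriented plane with its unit normal. An oriented varifold in an open set
$\Omega\subset\R^3$ is then a Radon measure $V$ on $\Omega\times\mathbb S^2$, and its weight
$\mu_V$ is its projection to $\Omega$. It is integral if
\begin{equation*}
 V(\Phi)=\int_M\theta_+(x)\Phi(x,n(x))+\theta_-(x)\Phi(x,-n(x))\,d\HM(x)
\end{equation*}
for a rectifiable set $M$ with measurable unit normal $n$ and integer multiplicities
$\theta_\pm\ge0$. The mean curvature vector $H_V=H_V(x)$ is defined by
\begin{equation}
\label{eq:fv}
 \int(\Div X-n\cdot DX\,n)\,dV=-\int H_V\cdot X\,d\mu_V,\qquad X\in C_c^\infty(\Omega,\R^3).
\end{equation}
We set $\Area(V)=\mu_V(\Omega)$ and
\begin{equation*}
 \Vol(V)=\frac13\int x\cdot n\,dV,\qquad W_{H_0}(V)=\int|H_V(x)-H_0n|^2\,dV .
\end{equation*}
An immersion $f$ induces the oriented integral varifold $V_f(\Phi)=\int_\Sigma\Phi(f,n)$.
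The following observation shows in particular that $W_{H_0}(V_f)=W_{H_0}(f)$.

\begin{lemma}
\label{local}
Suppose $V$ is integral and $\mu_V=\sum_{i=1}^I\HM\lfloor M_i$ in an open set, where the
$M_i$ are $C^1\cap W^{2,2}$ graphs without boundary in that set. Then $H_V=H_{M_i}$ almost
everywhere on $M_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:fv}, $H_V(x)$ is the average of the vectors $H_{M_i}(x)$ with $x\in M_i$. So
it suffices to show $H_{M_i}=H_{M_j}$ a.e.\ on $M_i\cap M_j$. The transversal intersection
points form curves, which are null sets. Near any other intersection point, both surfaces
are $C^1\cap W^{2,2}$ graphs over the common tangent plane. The first and second
derivatives of two such functions agree a.e.\ on the set where the functions agree
\cite[Lemma 7.7]{GT}.
\end{proof}

Let $A$ be the second fundamental form of $f$ and $K$ its Gauss curvature. Since
$H^2=|A|^2+2K$, the Gauss--Bonnet theorem gives
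\begin{equation}
\label{eq:GB}
 W_{H_0}(f)=\int_\Sigma|A|^2+4\pi\chi(\Sigma)-2H_0\int_\Sigma H+H_0^2\,\Area(f).
\end{equation}
Now let $f_k$ be as in Theorem \ref{main}. Push forward by $f_k$ the measures on $\Sigma$
with densities $1$, $|A_k|^2$ and $(H_k-H_0)^2$, and call the results $\mu_k$, $\nu_k$ and
$\omega_k$. We may assume $W_{H_0}(f_k)\le E+1$. Then $\int_\Sigma H_k^2\le C$, so
\eqref{eq:GB} and Theorem \ref{mono} give
\begin{equation}
\label{eq:bounds}
 \nu_k(\R^3)\le C,\qquad f_k(\Sigma)\subset B_C(0),\qquad
 \mu_k(B_\rho(x))\le C\rho^2\quad\text{for all }x,\rho .
\end{equation}
By Theorem \ref{hutch} we can pass to a subsequence such that
\begin{equation*}
 V_k\to V,\qquad \nu_k\to\nu,\qquad \omega_k\to\omega
\end{equation*}
as Radon measures, with $V$ an oriented integral varifold. Write $\mu=\mu_V$. The supports
are uniformly bounded, hence
\begin{equation}
\label{eq:limit}
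 \Area(V)=\Area_0,\qquad\Vol(V)=\Vol_0,\qquad\omega(\R^3)=E=\lim_{k\to\infty}W_{H_0}(V_k).
\end{equation}
Moreover $\mu(B_\rho(x))\le C\rho^2$, so $\mu$ has no atoms.

Let $B$ be a ball and let $U_k$ be open and closed in $f_k^{-1}(B)$. Then $f_k:U_k\to B$ is
a proper immersion. Any subsequential limit $S$ of the induced oriented varifolds in $B$
will be called a \emph{sheet}. By Theorem \ref{hutch}, a sheet is integral, its current has
no boundary in $B$, and
\begin{equation}
\label{eq:sheet}
 \mu_S\le\mu,\qquad |A_S|^2\mu_S\le\nu,\qquad |H_S|^2\mu_S\le2\nu .
\end{equation}
Along the subsequence defining $S$, equation \eqref{eq:fv} gives
\begin{equation}
\label{eq:Hconv}
 \int_{U_k}H_k\,n_k\cdot X(f_k)\to\int H_S\cdot X\,d\mu_S,\qquad X\in C_c^\infty(B,\R^3).
\end{equation}

\section{Discs and their replacement}
\label{sec:3}

In this section we fix $f=f_k$ and a ball $B_\rho(x)$ with $\rho\le1$ and
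\begin{equation}
\label{eq:small}
 \nu_k(B_\rho(x))\le\eta^2,\qquad 0<\eta\le\eta_0 .
\end{equation}
Here $\eta_0$ is a small constant that depends only on the data. We abbreviate
$\alpha=\nu_k(B_\rho(x)\setminus B_{\rho/2}(x))$ and write $|U|$ for the area of
$U\subset\Sigma$.

\begin{lemma}
\label{discs}
There is $r\in(\rho/2,\rho)$ such that at most $C$ components $U$ of
$f^{-1}(\overline{B_r(x)})$ meet $f^{-1}(B_{\rho/4}(x))$, and each of these is a smooth
closed disc with
\begin{equation}
\label{eq:area}
 |U|\le(1+C\eta)\pi r^2 .
\end{equation}
If $2\pi\ell$ is the length of $\partial U$ and $\kappa$ its geodesic curvature, then
\begin{equation}
\label{eq:curve}
 \ell\le C\rho,\qquad \ell\int_{\partial U}|A|^2\,ds\le C\alpha,\qquad
 \ell\int_{\partial U}\Big(\kappa-\frac1\ell\Big)^2ds\le C\eta^2 .
\end{equation}
\end{lemma}
\begin{proof}
Translate and rescale so that $x=0$ and $\rho=1$. By \eqref{eq:bounds},
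$|f^{-1}(B_1(0))|\le C$. Let $\tau$ be the length of the tangential part of the vector $f$,
so that $|\nabla|f||=\tau/|f|$. By Sard's theorem, the coarea formula and Chebyshev's
inequality, $|f|$ has a regular value $r\in(\frac12,1)$ whose level set $\Gamma$ satisfies
\begin{equation}
\label{eq:slice}
 \int_\Gamma\frac{ds}\tau\le C,\qquad\int_\Gamma\frac{|A|^2}\tau\,ds\le C\alpha,
 \qquad\text{and hence}\qquad\int_\Gamma\frac{|A|}\tau\,ds\le C\eta .
\end{equation}
As $0<\tau\le r<1$ on $\Gamma$, this gives the first two estimates in \eqref{eq:curve}.

Let $U$ be one of the components in question. Apply Theorem \ref{mono} to $f|_U$ in a ball
of radius $\frac14$ about a point of $f(U)\cap B_{1/4}(0)$, and let $\sigma\to0$. This gives
$\pi\le C(|U|+\eta^2)$. Thus $|U|\ge c$, which bounds the number of these components. Let
$T$ be the unit tangent and $N$ the outer conormal of $\partial U$, regarded as vectors in
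$\R^3$. Then $f\cdot T=0$ and $f\cdot N=\tau$. By the divergence theorem,
\begin{equation}
\label{eq:div}
 c\le2|U|=\int_{\partial U}\tau\,ds-\int_UH\,f\cdot n\le\int_{\partial U}\tau\,ds+C\eta .
\end{equation}
In particular $\ell\ge c$, and $U$ has $b\ge1$ boundary curves.

A prime denotes the derivative by arc length along $\partial U$. We have
\begin{equation}
\label{eq:frame}
 T'=-\kappa N+A(T,T)\,n,\qquad N'=\kappa T+A(T,N)\,n .
\end{equation}
Differentiating $f\cdot T=0$ and $f\cdot N=\tau$ yields $\kappa\tau=1+A(T,T)\,f\cdot n$ and
$\tau'=A(T,N)\,f\cdot n$. Therefore
\begin{equation}
\label{eq:key}
 \Big|\kappa-\frac1\tau\Big|\le\frac{|A|}\tau,\qquad|\tau'|\le|A| .
\end{equation}
The negative part of $\kappa$ is thus at most $|A|/\tau$, so $|T'|\le\kappa+3|A|/\tau$. By
Fenchel's theorem \cite{Fenchel}, every closed space curve has total curvature at least
$2\pi$. With \eqref{eq:slice} and the Gauss--Bonnet theorem we find
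\begin{equation*}
 2\pi b\le\int_{\partial U}|T'|\,ds\le\int_{\partial U}\kappa\,ds+C\eta
 =2\pi\chi(U)-\int_UK+C\eta\le2\pi\chi(U)+C\eta .
\end{equation*}
For small $\eta_0$ this forces $\chi(U)\ge b\ge1$, so $U$ is a disc. The same formula and
\eqref{eq:key} now give
\begin{equation}
\label{eq:2pi}
 \Big|\int_{\partial U}\frac{ds}\tau-2\pi\Big|\le C\eta .
\end{equation}
Insert $\tau\le(\max_{\partial U}\tau^2)/\tau$ into \eqref{eq:div} to obtain
\begin{equation*}
 c\le|U|\le\pi\max_{\partial U}\tau^2+C\eta .
\end{equation*}
Since $\tau\le r$, this proves \eqref{eq:area}. It also shows $\max_{\partial U}\tau\ge c$.
By \eqref{eq:key} and \eqref{eq:slice}, $\tau$ oscillates by at most $C\eta$ on the
connected curve $\partial U$. Hence $\tau\ge c$ there, and $1/\tau$ is within $C\eta$ of its
mean value. By \eqref{eq:2pi}, this mean value is within $C\eta$ of $1/\ell$. So
$|\kappa-1/\ell|\le C(|A|+\eta)$, and the last estimate in \eqref{eq:curve} follows.
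\end{proof}

We now replace each disc, using only its boundary data.

\begin{lemma}
\label{replace}
There is a smooth immersion $\tilde f:\Sigma\to\R^3$, equal to $f$ outside
$f^{-1}(B_\rho(x))$, such that
\begin{gather}
 |\Area(\tilde f)-\Area_0|+|\Vol(\tilde f)-\Vol_0|\le C\rho^2,\label{eq:error}\\
 W_{H_0}(\tilde f)\le W_{H_0}(f)-\nu_k(B_{\rho/4}(x))+C_1(\alpha+\rho).\label{eq:gain}
\end{gather}
Here $C_1\ge1$ depends only on the data.
\end{lemma}
\begin{proof}
Take a disc $U$ from Lemma \ref{discs} and rescale so that $\ell=1$. Put
$a=\|A\|_{L^2(\partial U)}$. By \eqref{eq:curve}, $a^2\le C\alpha\le C\eta^2$ and
$\|\kappa-1\|_{L^2(\partial U)}\le C\eta$. Let $T_0$ and $N_0$ be the unit tangent and the
outer normal along the boundary of the unit disc $\D$. Using a collar of $\partial U$, we
identify $U$ with $\overline\D$ in such a way that
\begin{equation*}
 Df=T\otimes T_0+N\otimes N_0\quad\text{on }\partial\D .
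\end{equation*}
Then \eqref{eq:frame} gives
\begin{equation*}
 (Df)'=(\kappa-1)(T\otimes N_0-N\otimes T_0)+n\otimes\big(A(T,T)T_0+A(T,N)N_0\big).
\end{equation*}
Fix $p\in\partial\D$ and put $e=n(p)$. On $\partial\D$ we have $|n-e|\le Ca$, and hence
$|e\cdot T|+|e\cdot N|\le Ca$. It follows that
\begin{equation*}
 \|(Df)'\|_{L^2(\partial\D)}\le C\eta,\qquad\|(D(e\cdot f))'\|_{L^2(\partial\D)}\le Ca .
\end{equation*}
Apply Lemma \ref{ext} to the components of $f$. We obtain a smooth map
$w:\overline\D\to\R^3$ with $w=f$ and $Dw=Df$ on $\partial\D$, and
\begin{align*}
 \sup|Dw-Df(p)|+\|D^2w\|_{L^2}&\le C\eta,\\
 \sup|D(e\cdot w)|+\|D^2(e\cdot w)\|_{L^2}&\le Ca .
\end{align*}
Since $Df(p)$ is isometric, the first line shows that $w$ is an immersion whose metric is
close to the Euclidean one and whose normal $n_w$ is close to $e$. The second line improves
this to $|n_w-e|\le Ca$. Thus
\begin{equation*}
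 |A_w|\le C|n_w\cdot D^2w|\le C|D^2(e\cdot w)|+Ca|D^2w|,
\end{equation*}
and so $\int|A_w|^2\le Ca^2\le C\alpha$.

Return to the original scale. Both $f|_U$ and $w$ have area at most $C\rho^2$, lie in
$B_C(0)$, and have $\int|A|^2\le C$. Each of them therefore contributes at most $C\rho^2$
to the volume and at most $C\rho$ to $\int H$, in absolute value. Replace $f$ by $w$ on all
the discs. As the discs cover $f^{-1}(B_{\rho/4}(x))$, the new map has
\begin{equation*}
 \int_\Sigma|A|^2\le\nu_k(\R^3)-\nu_k(B_{\rho/4}(x))+C\alpha .
\end{equation*}
It is a piecewise smooth $C^1$ immersion of $\Sigma$. Mollifying near the seams, which lie
in the open set $f^{-1}(B_\rho(x))$, approximates it in $C^1\cap W^{2,2}$ by smooth
immersions. Area, volume, $\int H$ and $\int|A|^2$ are continuous under this convergence.
By \eqref{eq:GB}, a sufficiently close approximation $\tilde f$ satisfies \eqref{eq:error}
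and \eqref{eq:gain}.
\end{proof}

\section{Area and volume correction}
\label{sec:4}

The following lemma is the only place where we compare $f_k$ with other members of
$\mathcal M$. Define $\lambda$, $\Theta\in[\frac12,1)$ and $\beta\in(0,\frac16]$ by
\begin{equation*}
 \lambda=\frac{2\Area_0}{3\Vol_0},\qquad\Theta=\frac{C_1}{C_1+1}=8^{-2\beta}.
\end{equation*}

\begin{lemma}
\label{alt}
At least one of the following statements holds.
\begin{itemize}
\item[(a)] Every sheet $S$, in any ball $B$, satisfies
\begin{equation*}
 m_S(X):=\int(H_S+\lambda n)\cdot X\,dS=0\qquad\text{for all }X\in C_c^\infty(B,\R^3).
\end{equation*}
In particular $|H_S|\le|\lambda|$ almost everywhere.
\item[(b)] There is $\rho_1>0$ such that, whenever $0<\sigma\le\rho\le\rho_1$ and
$\nu(\overline{B_\rho(x)})<\eta_0^2$,
\begin{equation*}
 \nu(B_\sigma(x))\le8\big(\nu(\overline{B_\rho(x)})+\rho\big)(\sigma/\rho)^{2\beta}.
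\end{equation*}
\end{itemize}
\end{lemma}
\begin{proof}
Suppose (a) fails for a sheet $S$ in $B$. We work along the subsequence and with the sets
$U_k$ that define $S$. The vector measure $m_S$ is nonzero and has no atoms, so its support
contains two points. Hence there are $X_1,X_2\in C_c^\infty(B,\R^3)$ with disjoint supports
and $m_S(X_j)\ne0$. Below, $\rho_1\le1$ is decreased finitely often. Both $\rho_1$ and the
constants in $O(\cdot)$ may depend on $S$, $X_1$ and $X_2$, but not on $k$, $x$ or $\rho$.

Let $\rho\le\rho_1$ and $\nu(\overline{B_\rho(x)})<\eta_0^2$. For large $k$, condition
\eqref{eq:small} holds with $\eta=\eta_0$, and Lemma \ref{replace} provides $\tilde f_k$.
Take $2\rho_1$ smaller than the distance between the two supports. Then one of the two
fields, which we call $X$, has support disjoint from $\overline{B_\rho(x)}$. Set
\begin{equation*}
 h_t=\tilde f_k+t\,\mathbf 1_{U_k}\,X\circ f_k .
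\end{equation*}
This map equals $(\mathrm{id}+tX)\circ f_k$ near the compact set
$U_k\cap f_k^{-1}(\spt X)$, and it equals $\tilde f_k$ outside that set. So it is a smooth
immersion if $|t|\sup|DX|\le\frac12$. Composition with $\mathrm{id}+tX$ changes the metric
by $O(|t|)$ and the second fundamental form by $O(|t|)(1+|A_k|)$. Consequently
\begin{equation}
\label{eq:cost}
 W_{H_0}(h_t)=W_{H_0}(\tilde f_k)+O(|t|).
\end{equation}
The integrands of area and volume have uniformly bounded second derivatives in $t$. The
first variation formulae and \eqref{eq:error} therefore give
\begin{align*}
 \Area(h_t)&=\Area_0-t\int_{U_k}H_k\,n_k\cdot X(f_k)+O(t^2+\rho^2),\\
 \Vol(h_t)&=\Vol_0+t\int_{U_k}n_k\cdot X(f_k)+O(t^2+\rho^2).
\end{align*}
For small $t$ and $\rho$ it follows that
\begin{equation*}
 q(t):=\frac{\Vol(h_t)}{\Vol_0}-\Big(\frac{\Area(h_t)}{\Area_0}\Big)^{3/2}
 =\frac{3t}{2\Area_0}\int_{U_k}(H_k+\lambda)\,n_k\cdot X(f_k)+O(t^2+\rho^2).
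\end{equation*}
By \eqref{eq:Hconv}, the integral tends to $m_S(X)\ne0$. If $\rho_1$ is small and $k$ is
large, then $q(\rho^{3/2})$ and $q(-\rho^{3/2})$ have opposite signs. So $q(t)=0$ for some
$|t|\le\rho^{3/2}$. For this $t$ put
\begin{equation*}
 d=\big(\Area_0/\Area(h_t)\big)^{1/2}=1+O(\rho^{3/2}).
\end{equation*}
Then $d\cdot h_t$ has area $\Area_0$ and volume $\Vol_0$, so a translate of it lies in
$\mathcal M$. By scaling and \eqref{eq:cost},
\begin{equation*}
 E\le W_{H_0}(d\cdot h_t)=W_{dH_0}(h_t)=W_{H_0}(\tilde f_k)+O(\rho^{3/2})
 \le W_{H_0}(\tilde f_k)+\rho ,
\end{equation*}
again for small $\rho_1$. Insert \eqref{eq:gain} and let $k\to\infty$. Since
$W_{H_0}(f_k)\to E$, we get
\begin{equation*}
 \nu(B_{\rho/4}(x))\le C_1\,\nu\big(\overline{B_\rho(x)}\setminus B_{\rho/2}(x)\big)+(C_1+1)\rho .
\end{equation*}
Filling the hole, that is, adding $C_1\nu(B_{\rho/4}(x))$ to both sides, gives
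\begin{equation*}
 \nu(B_{\rho/4}(x))\le\Theta\,\nu(\overline{B_\rho(x)})+\rho .
\end{equation*}
The same holds for every radius $\sigma\le\rho$. As $\Theta\ge\frac12$, the increasing
function $\psi(\sigma)=\nu(\overline{B_\sigma(x)})+4\sigma$ satisfies
$\psi(\sigma/8)\le\Theta\psi(\sigma)$. By iteration
$\psi(\sigma)\le2(\sigma/\rho)^{2\beta}\psi(\rho)$, which proves (b).
\end{proof}

\section{Partial regularity and lower-semicontinuity}
\label{sec:5}

Allard's theorem needs an area ratio close to one and a decay of the mean curvature. The
first comes from Lemma \ref{discs}, and the second from either case of Lemma \ref{alt}.

\begin{lemma}[cf.\ {\cite[Lemma 5.1]{E}}]
\label{graphs}
There are $\varepsilon_0,\rho_0>0$, and for each $\varepsilon>0$ there is $\theta>0$, with
the following property. Let $0<R\le\rho_0$ and $\nu(\overline{B_R(x_0)})<\varepsilon_0^2$,
and put $B'=B_{\theta R}(x_0)$. Then
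\begin{equation*}
 V=S_1+\dots+S_I\quad\text{in }B',\qquad I\le C,
\end{equation*}
where the $S_i$ are sheets defined by pairwise disjoint sets $U_k^i$ along a common
subsequence. Each $S_i$ is the surface $\graph u_i\cap B'$, with multiplicity one and a
continuous unit normal $n_i$. Here $u_i\in(C^{1,\beta}\cap W^{2,2})(\Omega_i)$, the disc
$\Omega_i$ lies in an affine plane $L_i$ and contains the orthogonal projection of $B'$, and
\begin{equation}
\label{eq:C1}
 (\theta R)^{-1}\|u_i\|_{L^\infty(\Omega_i)}+\|Du_i\|_{L^\infty(\Omega_i)}
 +(\theta R)^\beta[Du_i]_{\beta,\Omega_i}\le\varepsilon .
\end{equation}
Furthermore, for all $B_\sigma(z)\subset B'$,
\begin{equation}
\label{eq:Adecay}
 \int_{B_\sigma(z)}|A_V|^2\,d\mu\le C(\varepsilon_0^2+R)(\sigma/R)^{2\beta}.
\end{equation}
The number $\varepsilon_0$ depends only on the data, and $\theta$ only on the data and
$\varepsilon$. The radius $\rho_0$ is determined by the data and the sequence fixed in
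section \ref{sec:2}; it is independent of $x_0$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Let $\delta$ and $\gamma$ be the constants of Theorem \ref{allard}. We require
$\varepsilon_0\le\eta_0$, $\theta\le\gamma/64$ and $\rho_0\le1$, and in case (b) of Lemma
\ref{alt} also $\rho_0\le\rho_1$.

For large $k$, apply Lemma \ref{discs} in $B_{R/2}(x_0)$ with $\eta=\varepsilon_0$. This
gives radii $r_k$ and disjoint discs. Along a subsequence the number of discs is constant,
we have $r\le r_k\le(1+\varepsilon_0)r$ for a fixed $r\in[R/4,R/2)$, and the parts of the
discs in $B=B_r(x_0)$ converge to sheets $S_i$. These sheets add up to $V$ in
$B_{R/8}(x_0)$. By \eqref{eq:area},
\begin{equation*}
 \mu_{S_i}(B)\le(1+C\varepsilon_0)\pi r^2 .
\end{equation*}
For every $B_\sigma(z)\subset B$ we have
\begin{equation}
\label{eq:Hdecay}
 \int_{B_\sigma(z)}|H_{S_i}|^2\,d\mu_{S_i}\le C(\varepsilon_0^2+R)(\sigma/R)^{2\beta}.
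\end{equation}
Indeed, in case (a) the left-hand side is at most $\lambda^2\mu(B_\sigma(z))\le C\sigma^2$.
In case (b) it is at most $2\nu(B_\sigma(z))$, and we use the decay estimate with $x=z$ and
$\rho=R/2$.

Discard the sheets whose support misses $B'$. For each of the others choose
$y_i\in B'\cap\spt\mu_{S_i}$, and put $s=r-\theta R\in[R/8,R/2]$. Then $B_s(y_i)\subset B$
and
\begin{equation*}
 \mu_{S_i}(B_s(y_i))\le(1+C\varepsilon_0+C\theta)\pi s^2 .
\end{equation*}
For small $\varepsilon_0$, $\rho_0$ and $\theta$, this and \eqref{eq:Hdecay} are the
hypotheses of Theorem \ref{allard}. So in $B_{\gamma s}(y_i)$ the weight of $S_i$ is the area
measure of a $C^{1,\beta}$ graph $u_i$ over its tangent plane $L_i$ at $y_i$. Put
\begin{equation*}
 \Omega_i=L_i\cap B_{2\theta R}(y_i),\qquad\Omega_i^*=L_i\cap B_{\gamma s/2}(y_i).
\end{equation*}
The radius of $\Omega_i$ is at most half that of $\Omega_i^*$, and the graph over
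$\Omega_i^*$ lies in $B_{\gamma s}(y_i)$. The left-hand side of \eqref{eq:C1} is at most
$C\theta^\beta$, so \eqref{eq:C1} holds for small $\theta$.

The sheet $S_i$ is an oriented integral varifold with $\theta_++\theta_-=1$ on the graph,
so it carries a single unit normal $n_i$ at almost every point there. Its current has no
boundary. By the constancy theorem \cite[Thm.~26.27]{SimonBook}, $n_i$ is therefore one of
the two continuous normals over $\Omega_i^*$. Let $e$ be a unit normal of $L_i$ and regard
$u_i$ as the height in direction $e$. Testing \eqref{eq:fv} with fields parallel to $e$
shows that
\begin{equation}
\label{eq:PDE}
 \Div\frac{Du_i}{\sqrt{1+|Du_i|^2}}=(H_{S_i}\cdot e)\sqrt{1+|Du_i|^2}
 \quad\text{weakly in }\Omega_i^* .
\end{equation}
The right-hand side is in $L^2$ and $|Du_i|\le1$. Difference quotients give
$u_i\in W^{2,2}_{\mathrm{loc}}(\Omega_i^*)$.

It remains to prove \eqref{eq:Adecay}. In case (b) it follows from $|A_V|^2\mu\le\nu$ and
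the decay of $\nu$ used above. In case (a) we have $H_{S_i}=-\lambda n_i$, so the right-hand
side of \eqref{eq:PDE} is constant. Each partial derivative of $u_i$ then solves a
homogeneous uniformly elliptic equation in divergence form, whose coefficients are bounded
in $C^{0,\beta}$ at scale $R$. The interior estimates \cite[Thms.~8.17, 8.32]{GT},
Poincar\'e's inequality and \eqref{eq:sheet} give
\begin{equation*}
 \sup_{\Omega_i}|D^2u_i|^2\le CR^{-2}\int_{\Omega_i^*}|D^2u_i|^2
 \le CR^{-2}\nu(B)\le C\varepsilon_0^2R^{-2}.
\end{equation*}
The identity defining the weak second fundamental form is linear in the varifold, so $A_V$
is almost everywhere an average of the $A_{S_i}$. Hence $|A_V|\le C\varepsilon_0/R$ in $B'$,
and \eqref{eq:Adecay} follows.
\end{proof}

\begin{remark}
The notation of \cite[Lemma 5.1]{E} does not display a dependence of $\rho_0$ on the
sequence. It is present in the proof there as well: $\rho_0$ is chosen small in terms of the
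radius and the vector fields of \cite[Lemma 4.2]{E}, which are obtained from the limit. We
do not claim that one radius serves all minimising sequences.
\end{remark}

As in \cite[Lemma 4.1]{EB}, the graphs lead to the energy estimate.

\begin{proof}[Proof of Theorem \ref{main}]
Convergence and the two constraints were established in section \ref{sec:2}. The set of bad
points $Z=\{x:\nu(\{x\})\ge\varepsilon_0^2\}$ is finite, because $\nu$ is a finite measure.
Every $x_0\notin Z$ satisfies the hypothesis of Lemma \ref{graphs} for small $R$. This
proves the assertion about graphs.

Keep the notation of that lemma, and let $0\le\varphi\in C_c^\infty(B')$. Put
$F_i=H_{S_i}-H_0n_i$. For every smooth vector field $X$, \eqref{eq:Hconv} and the oriented
varifold convergence give
\begin{align*}
 \int\varphi\,(2F_i\cdot X-|X|^2)\,d\mu_{S_i}
 &=\lim_{k\to\infty}\int_{U_k^i}\varphi(f_k)\big(2(H_k-H_0)\,n_k\cdot X(f_k)-|X(f_k)|^2\big)\\
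 &\le\liminf_{k\to\infty}\int_{U_k^i}\varphi(f_k)(H_k-H_0)^2 .
\end{align*}
Let $X\to F_i$ in $L^2(\mu_{S_i})$ and sum over $i$. The sets $U_k^i$ are disjoint, and
$H_V=H_{S_i}$ holds $\mu_{S_i}$-a.e.\ by Lemma \ref{local}. Therefore
\begin{equation*}
 \int\varphi\,|H_V-H_0n|^2\,dV=\sum_{i=1}^I\int\varphi\,|F_i|^2\,d\mu_{S_i}
 \le\int\varphi\,d\omega .
\end{equation*}
Sum this inequality over a partition of unity on $\R^3\setminus Z$. Since $\mu(Z)=0$, we
obtain $W_{H_0}(V)\le\omega(\R^3)$. By \eqref{eq:limit}, this is the required estimate.
\end{proof}

\appendix
\section{Auxiliary results}
\label{sec:A}

The first three statements are quoted from the literature in the special cases we need.

\begin{theorem}[Hutchinson {\cite[Thms.~3.1, 5.3.2]{Hutchinson}}]
\label{hutch}
Let $\Omega\subset\R^3$ be open. Let $f_k:U_k\to\Omega$ be proper smooth immersions of
oriented surfaces without boundary, with $\sup_k\int_{U_k}(1+|A_k|^2)<\infty$. Then a
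subsequence of the induced oriented varifolds converges to an oriented integral varifold $S$
in $\Omega$, whose associated current has no boundary in $\Omega$. It has a mean curvature
vector $H_S$ and a weak second fundamental form $A_S$ in $L^2(\mu_S)$. For
$0\le\varphi\in C_c(\Omega)$,
\begin{equation*}
 \int\varphi\,|A_S|^2\,d\mu_S\le\liminf_{k\to\infty}\int_{U_k}\varphi(f_k)|A_k|^2,
\end{equation*}
and the same holds with $H$ in place of $A$.
\end{theorem}

\begin{theorem}[Simon {\cite[(1.3), Lemma 1.1]{Simon}}, see also {\cite[Appendix]{KS}}]
\label{mono}
Let $f:U\to\R^3$ be a smooth immersion of a compact surface with
$f(\partial U)\cap B_\rho(y)=\emptyset$. Then, with an absolute constant $C$,
\begin{equation*}
 \sigma^{-2}|f^{-1}(B_\sigma(y))|\le C\Big(\rho^{-2}|U|+\int_UH^2\Big)
 \qquad\text{for }0<\sigma\le\rho .
\end{equation*}
If $U$ is closed and connected, then $(\operatorname{diam}f(U))^2\le C|U|\int_UH^2$.
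\end{theorem}

\begin{theorem}[Allard \cite{Allard}, in the form of {\cite[Thm.~B.1]{Schaetzle}}]
\label{allard}
For $0<\beta<1$ there are $\delta,\gamma\in(0,1)$ with the following property. Let $S$ be an
integral $2$-varifold in $B_s(y)\subset\R^3$ with $H_S\in L^2(\mu_S)$ and $y\in\spt\mu_S$.
Assume that $\mu_S(B_s(y))\le(1+\delta)\pi s^2$ and
\begin{equation*}
 \int_{B_\sigma(z)}|H_S|^2\,d\mu_S\le\delta^2(\sigma/s)^{2\beta}
 \qquad\text{for all }B_\sigma(z)\subset B_s(y).
\end{equation*}
Then there are a plane $L\ni y$ and $u\in C^{1,\beta}(L\cap B_{\gamma s}(y))$ with $u(y)=0$,
$Du(y)=0$ and $(\gamma s)^\beta[Du]_\beta\le1$, such that $\mu_S=\HM\lfloor\graph u$ in
$B_{\gamma s}(y)$.
\end{theorem}

The last lemma is a variant of Simon's biharmonic comparison \cite[Lemma 2.2]{Simon}.

\begin{lemma}
\label{ext}
For $u\in C^\infty(\overline\D)$ there is $w\in C^\infty(\overline\D)$, depending linearly on
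$u$, such that $w=u$ and $Dw=Du$ on $\partial\D$. For every $p\in\partial\D$ it satisfies,
with an absolute constant $C$,
\begin{equation*}
 \sup_\D|Dw-Du(p)|+\|D^2w\|_{L^2(\D)}\le Cm,\qquad m:=\|(Du)'\|_{L^2(\partial\D)} .
\end{equation*}
\end{lemma}
\begin{proof}
Use polar coordinates $(r,\vartheta)$. On $\partial\D$ expand $u=\sum a_je^{ij\vartheta}$ and
$\partial_ru=\sum(|j|a_j+2b_j)e^{ij\vartheta}$. Define
\begin{equation*}
 w=\sum_{j\in\mathbb Z}w_j,\qquad w_j=\big(a_j+b_j(r^2-1)\big)r^{|j|}e^{ij\vartheta}.
\end{equation*}
The $w_j$ are polynomials and the coefficients decay rapidly. So $w$ is smooth, and it has
the required boundary values. The construction reproduces affine functions, so we may assume
$u(p)=0$ and $Du(p)=0$. Then
$\|u\|_{W^{2,2}(\partial\D)}+\|\partial_ru\|_{W^{1,2}(\partial\D)}\le Cm$. For
$c_j=(1+|j|)|a_j|+|b_j|$ this gives
\begin{equation*}
 \sum(1+|j|)^2c_j^2\le Cm^2 .
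\end{equation*}
Since $(1-r)r^l\le1/(l+1)$ for $l\ge0$, we have $|Dw_j|\le Cc_j$ and
$|D^2w_j|\le C(1+|j|)c_j$ on $\D$. The Cauchy--Schwarz inequality gives
$|Dw|\le C\sum c_j\le Cm$. By rotation invariance the Hessians $D^2w_j$ are mutually
orthogonal in $L^2(\D)$, so $\|D^2w\|_{L^2}^2\le Cm^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, On the first variation of a varifold,
\emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem{BLS} K. Brazda, L. Lussardi and U. Stefanelli, Existence of varifold minimizers for
the multiphase Canham--Helfrich functional, arXiv:1912.02614.

\bibitem{Canham} P.~B. Canham, The minimum energy of bending as a possible explanation of the
biconcave shape of the human red blood cell, \emph{J. Theor. Biol.} 26 (1970), 61--81.

\bibitem{EB} S. Eichmann, The Helfrich boundary value problem, arXiv:1808.03456.

\bibitem{E} S. Eichmann, Lower-semicontinuity for the Helfrich problem, arXiv:1908.11738.

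\bibitem{Fenchel} W. Fenchel, \"Uber Kr\"ummung und Windung geschlossener Raumkurven,
\emph{Math. Ann.} 101 (1929), 238--252.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{GB} K. Gro\ss e-Brauckmann, New surfaces of constant mean curvature,
\emph{Math. Z.} 214 (1993), 527--565.

\bibitem{Helfrich} W. Helfrich, Elastic properties of lipid bilayers: theory and possible
experiments, \emph{Z. Naturforsch. C} 28 (1973), 693--703.

\bibitem{Hutchinson} J.~E. Hutchinson, Second fundamental form for varifolds and the existence
of surfaces minimising curvature, \emph{Indiana Univ. Math. J.} 35 (1986), 45--71.

\bibitem{Ilmanen} T. Ilmanen, Singularities of mean curvature flow of surfaces,
preprint (1995), arXiv:2601.21133.

\bibitem{KLM} A. Kubin, L. Lussardi and M. Morandotti, Direct minimization of the
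Canham--Helfrich energy on generalized Gauss graphs, \emph{J. Geom. Anal.} 34 (2024), 121.

\bibitem{KS} E. Kuwert and R. Sch\"atzle, Removability of point singularities of Willmore
surfaces, \emph{Ann. of Math.} 160 (2004), 315--357.

\bibitem{MS} A. Mondino and C. Scharrer, Existence and regularity of spheres minimising the
Canham--Helfrich energy, \emph{Arch. Ration. Mech. Anal.} (2020), arXiv:1904.12074.

\bibitem{RS} F. Rupp and C. Scharrer, Li--Yau inequalities for the Helfrich functional and
applications, arXiv:2203.12360.

\bibitem{Scharrer} C. Scharrer, Properties of surfaces with spontaneous curvature,
arXiv:2310.19935.

\bibitem{Schaetzle} R. Sch\"atzle, The Willmore boundary problem,
\emph{Calc. Var. Partial Differential Equations} 37 (2010), 275--302.

\bibitem{Schygulla} J. Schygulla, Willmore minimizers with prescribed isoperimetric ratio,
\emph{Arch. Ration. Mech. Anal.} 203 (2012), 901--941.

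\bibitem{SimonBook} L. Simon, \emph{Lectures on Geometric Measure Theory},
Australian National University, 1983.

\bibitem{Simon} L. Simon, Existence of surfaces minimizing the Willmore functional,
\emph{Comm. Anal. Geom.} 1 (1993), 281--326.

\end{thebibliography}
\end{document}
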